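\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The monopole equation in the Coulomb gauge]
{An Elementary Proof of Local Wellposedness\\
for the Monopole Equation in the Coulomb Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czubak proved that the space-time monopole equation on $\R^{2+1}$ is locally
wellposed in the Coulomb gauge for small data in $H^s$, $\frac14<s<\frac12$.
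We give a short proof that uses no Strichartz estimates and quotes no bilinear
estimates for waves. One null form estimate, proved by the Cauchy--Schwarz
inequality and the coarea formula, controls both the hyperbolic and the
elliptic part of the system.
\end{abstract}
\subjclass[2020]{35L70, 70S15}
\keywords{monopole, null form, Coulomb gauge, wellposedness}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the space-time monopole equation
\begin{equation}\tag{ME}
F_A=\ast D_A\phi
\end{equation}
in the Coulomb gauge $\partial_1A_1+\partial_2A_2=0$. Here $A$ is a connection
on Minkowski space $\R^{2+1}$, $F_A$ is its curvature, and $\phi$ is a Higgs
field. The equation is a reduction of the anti-self-dual Yang--Mills equations
and is due to Ward \cite{Ward}; see \cite{DTU} for a survey. Its scale invariant
data space is $L^2$. Czubak \cite{Cz} proved local wellposedness for small data
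in $H^s$, $\frac14<s<\frac12$.

The proof in \cite{Cz} passes to an auxiliary system of second order wave
equations coupled to an elliptic equation for $A_0$. The wave equations contain
two kinds of null forms, which are handled by adapting a theorem of Zhou
\cite{Zhou} and by product estimates of Klainerman and Selberg \cite{KS}. The
variable $A_0$ is placed in several mixed Lebesgue spaces by means of the
Klainerman--Tataru theorem \cite{KT}, and these bounds are combined with
Strichartz estimates.

The shortest related argument we know is that of Bournaveas and Candy \cite{BC};
see also \cite{Tes}. They work in the Lorenz gauge, where there is no elliptic
equation and large data are allowed, so their theorem is a different one. Their
null form estimate is deduced from the bilinear theorem of Foschi and Klainerman
\cite{FK}.

We stay in the Coulomb gauge and iterate directly on $U=(A_1,A_2,\phi)$. Two
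observations make the proof short.

First, the three brackets $[A_1,A_2]$, $[A_1,\phi]$, $[A_2,\phi]$ are the
components of one null form $Q(U,U)$, and this form is also the source of the
elliptic equation. In \cite{Cz} that source is estimated as a general product.
If its null structure is kept, then $A_0$ has more than one derivative in
$L^2_{t,x}$, and so it multiplies $H^s$. No further space-time estimate for
$A_0$ is needed.

Second, the symbol of $Q$ is bounded by the relative velocity of the two
interacting waves, which is also the Jacobian in the coarea formula. After this
cancellation, all we need to know about the resulting ellipses and hyperbolas is
that they are convex. All signs and all frequency interactions are treated
together.

We prove the theorem of \cite{Cz} in the following form. The spaces
$H^{s,\theta}_T$ are recalled in Section \ref{spaces}.

\begin{main}
Fix $\frac14<s<\frac12$ and $0<r\le 2s$. There is $\epsilon>0$ such that the
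following holds for (ME) in the Coulomb gauge with data
\[
(A_1,A_2,\phi)|_{t=0}=(a_1,a_2,\phi_0),\qquad \partial^ja_j=0,\qquad
\|(a_1,a_2,\phi_0)\|_{H^s}<\epsilon .
\]
\begin{itemize}
\item \textbf{(Local Existence)} There is a distributional solution on
$[0,1]\times\R^2$ with
\[
A_0\in C([0,1],\dot H^r),\qquad
A_1,A_2,\phi\in H_1^{s,s+\frac12}\subset C([0,1],H^s).
\]
\item \textbf{(Uniqueness)} For every $T>0$ and every $\theta>1-s$, there is at
most one solution in $C([0,T],\dot H^r)\times(H^{s,\theta}_T)^3$.
\item \textbf{(Continuous Dependence)} The map from the data to the solution is
Lipschitz from $H^s$ into $C([0,1],\dot H^r)\times C([0,1],H^s)^3$.
\end{itemize}
\end{main}

\begin{remark}
The condition $\partial^ja_j=0$ is the gauge condition at $t=0$. It is necessary,
and is likewise assumed in \cite[Section 4]{Cz}. The exponents allowed in
\cite[Section 5.2]{Cz} satisfy $1-s<\theta\le s+\frac12$, so each of the
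uniqueness classes there is covered, and contains our solution.
\end{remark}

\begin{remark}
The null structure of the brackets was found in \cite{Cz}, where a first order
system, credited to Uhlenbeck, appears as an intermediate step. From \cite{BC}
we take the iteration in half-wave spaces, and the exchange of a power of the
angle for a product of modulations, which they attribute to D'Ancona, Foschi and
Selberg. The reduction of bilinear estimates to integrals over conics by
Cauchy--Schwarz is the classical method of \cite{KM,FK}. The sources of the
conservation law used for long time intervals are given in Section \ref{cons}.
\end{remark}

Section \ref{prelim} collects the standard facts we quote, and Section
\ref{system} rewrites (ME). Section \ref{proof} proves existence and continuous
dependence by a contraction argument, which also gives uniqueness in the ball
where the iteration takes place. Section \ref{unique} extends uniqueness to every
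solution in the stated class and to every $T$.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
The fields take values in $\g=\mathfrak{su}(n)$, with inner product $-\tr(XY)$.
Any Lie subalgebra of $\mathfrak u(n)$ would do as well. A repeated index $j$ is
summed over $1,2$. We write $\la\xi\ra=1+|\xi|$ and $\xi^\perp=(-\xi_2,\xi_1)$.
The spatial and space-time Fourier transforms of $u$ are $\hat u$ and $\tilde u$.
The numbers $s,r$ are as in the Main Theorem, and
\[
\gamma=\tfrac12-s,\qquad \delta=s-\tfrac14 .
\]
Both lie in $(0,\frac14)$. Implicit constants may depend on $n$ and on the
exponents.

\subsection{Function Spaces}\label{spaces}
The Wave-Sobolev space $H^{s,b}$ has the norm
\[
\|u\|_{H^{s,b}}=\|\la\xi\ra^s\la|\tau|-|\xi|\ra^b\,\tilde u\|_{L^2}.
\]
It embeds in $C_b(\R,H^s)$ if $b>\frac12$. On triples $U=(U_1,U_2,U_3)$ of
matrix valued functions define the skew-adjoint operator
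\[
\cL U=(-\partial_2U_3,\ \partial_1U_3,\ \partial_1U_2-\partial_2U_1).
\]
Let $P$ be the orthogonal projection onto the triples with $\partial^jU_j=0$. It
is a bounded Fourier multiplier commuting with $\cL$. We have $U=PU$ exactly when
\begin{equation}\label{modes}
\hat U=e_+\hat u_++e_-\hat u_-,\qquad e_\pm(\xi)=(\pm\xi^\perp/|\xi|,\ 1),
\end{equation}
for some matrix valued $u_\pm$. The vectors $e_\pm$ are orthogonal, and the
symbol of $\cL$ multiplies them by $\pm i|\xi|$. We iterate in the space
$X^{s,b}$ of triples $U=PU$ with finite norm
\[
\|U\|_{X^{s,b}}=\|e^{-t\cL}U\|_{H^b(\R,H^s)}
\approx\sum_\pm\|\la\xi\ra^s\la\tau\mp|\xi|\ra^b\,\tilde u_\pm\|_{L^2}.
\]
Since $\big||\tau|-|\xi|\big|\le\big|\tau\mp|\xi|\big|$, for $b\ge0$ we have
$X^{s,b}\subset H^{s,b}$ and $P:H^{s,-b}\to X^{s,-b}$. A subscript $T$ denotes
restriction to $[0,T]$, with the quotient norm.

\subsection{Estimates Used}
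We use the Sobolev product law on $\R^2$ \cite[Chapter 2]{BCD},
\begin{equation}\label{prod}
\|fg\|_{\dot H^{\alpha+\beta-1}}\lesssim\|f\|_{\dot H^\alpha}\|g\|_{\dot H^\beta},
\qquad 0\le\alpha,\beta<1,\quad \alpha+\beta>0,
\end{equation}
which also holds with $H$ in place of $\dot H$. Next,
\begin{equation}\label{mult}
\|fg\|_{H^s}\lesssim\big(\|f\|_{\dot H^r}+\|f\|_{\dot H^\beta}\big)\|g\|_{H^s},
\qquad\beta>1.
\end{equation}
Indeed, $\hat f$ is integrable on $|\xi|\le1$ because $r<1$, and the rest of $f$
lies in $H^\beta$, which multiplies $H^s$.

We also use the following estimate in one variable \cite[Lemma 2.1]{GTV}. If
$\psi$ is a smooth cutoff equal to $1$ on $[-1,1]$,
$-\frac12<b'\le0\le b\le b'+1$ and $0<T\le1$, then
$\|\psi(t/T)\int_0^tg\|_{H^b(\R)}\lesssim T^{1-b+b'}\|g\|_{H^{b'}(\R)}$.
Apply this at each frequency in Duhamel's formula. It shows that the solution of
$(\partial_t-\cL)U=PG$ with $U(0)=PU(0)$ satisfies
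\begin{equation}\label{lin}
\|U\|_{X_T^{s,\theta}}\lesssim\|U(0)\|_{H^s}
+T^{1-\gamma-\theta}\|G\|_{H_T^{s,-\gamma}},
\qquad \tfrac12<\theta\le1-\gamma,\quad T\le1 .
\end{equation}

\section{The Monopole Equation as a First Order System}\label{system}

In components, (ME) reads $D_0\phi=F_{12}$, $D_1\phi=F_{02}$, $D_2\phi=F_{10}$,
where
\[
D_\alpha\phi=\partial_\alpha\phi+[A_\alpha,\phi],\qquad
F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta].
\]
Using matrix multiplication, define
\[
Q(U,V)=(U_3V_2-U_2V_3,\ U_1V_3-U_3V_1,\ U_1V_2-U_2V_1).
\]
For $U=(A_1,A_2,\phi)$ we have $Q(U,U)=([\phi,A_2],[A_1,\phi],[A_1,A_2])$, and
(ME) becomes
\begin{equation}\label{me}
(\partial_t-\cL)U-(\nabla A_0,0)=G,\qquad G:=Q(U,U)+[U,A_0].
\end{equation}

\begin{prop}\label{equiv}
Let $A_0\in C([0,T],\dot H^r)$ and $U=PU\in C([0,T],H^s)$. Then $(A_0,U)$ solves
(ME) if and only if
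\begin{align}
(\partial_t-\cL)U&=PG,\label{hyp}\\
A_0&=\cD G,\qquad\text{where }\ \cD G:=-\triangle^{-1}\partial^jG_j.\label{ell}
\end{align}
\end{prop}

\begin{proof}
Since $r\le2s$, \eqref{prod} gives $G\in C([0,T],\dot H^{r-1})$. Apply $P$ and
$I-P$ to \eqref{me}, and note that $(I-P)G=-(\nabla\cD G,0)$.
\end{proof}

\section{Proof of the Main Theorem: Existence and Continuity}\label{proof}

\subsection{Estimates Needed}
We need one space-time estimate and one estimate at fixed time. They are proved
in Sections \ref{nullsec} and \ref{ellsec}.

\begin{thm}\label{null}
If $\theta>1-s$, then
\[
\|Q(U,V)\|_{H^{s,-\gamma}}+\|Q(U,V)\|_{L^2_tH^\delta}
\lesssim\|U\|_{X^{s,\theta}}\|V\|_{X^{s,\theta}}.
\]
\end{thm}

\begin{lem}\label{elliptic}
There is $\epsilon_0>0$ such that, if $U=PU\in H^s$ and
$\|U\|_{L^2}\le\epsilon_0$, then \eqref{ell} has a unique solution
$A_0=A_0(U)\in\dot H^r$. For two such triples $U,U'$ and
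$\rho\in\{r,\frac12,1+\delta\}$,
\begin{align*}
\|A_0(U)\|_{\dot H^\rho}&\lesssim\|Q(U,U)\|_{\dot H^{\rho-1}},\\
\|A_0(U)-A_0(U')\|_{\dot H^\rho}&\lesssim\|Q(U,U)-Q(U',U')\|_{\dot H^{\rho-1}}
+\|U-U'\|_{L^2}\|A_0(U')\|_{\dot H^\rho}.
\end{align*}
\end{lem}

\subsection{The Iteration}
Let $T\le1$ and $\theta>1-s$. Suppose that $U,U'$ have norm at most $R$ in
$X^{s,\theta}_T$ and at most $\epsilon_0$ in $L^\infty_tL^2$. Put
\[
Y_T=C([0,T],\dot H^r)\cap L^2([0,T],\dot H^{1+\delta}).
\]
We use Lemma \ref{elliptic}, together with \eqref{prod} for $\rho=r$ and with
Theorem \ref{null} for $\rho=1+\delta$. This gives
\begin{equation}\label{A0}
\|A_0(U)\|_{Y_T}\lesssim R^2,\qquad
\|A_0(U)-A_0(U')\|_{Y_T}\lesssim(R+R^2)\|U-U'\|_{X^{s,\theta}_T}.
\end{equation}
By \eqref{mult}, the bracket maps $X^{s,\theta}_T\times Y_T$ boundedly into
$L^2_tH^s\subset H^{s,-\gamma}_T$. Hence, by Theorem \ref{null} again,
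$G(U):=Q(U,U)+[U,A_0(U)]$ satisfies
\begin{equation}\label{lip}
\|G(U)-G(U')\|_{H_T^{s,-\gamma}}\lesssim(R+R^3)\|U-U'\|_{X^{s,\theta}_T},
\end{equation}
with a constant independent of $T$.

Now take $T=1$, $\theta=1-\gamma=s+\frac12$ and $U^0=(a_1,a_2,\phi_0)$. Consider
\[
U\longmapsto e^{t\cL}U^0+\int_0^te^{(t-t')\cL}PG(U)(t')\,dt'
\]
on the $\g^3$-valued elements of the closed ball of radius $R$ in
$X_1^{s,\theta}$. Choose $R$ so small that $\|U\|_{L^\infty_tL^2}\le\epsilon_0$
on this ball and that, by \eqref{lin} and \eqref{lip}, the map has Lipschitz
constant at most $\frac12$. Since $G(0)=0$, the ball is mapped into itself if
$\epsilon$ is small enough. The fixed point $U$ depends on $U^0\in H^s$ in a
Lipschitz way, and by \eqref{A0} so does $A_0(U)\in Y_1$. By Proposition
\ref{equiv} the pair solves (ME). This proves existence and continuous
dependence.

\subsection{Null Form: Proof of Theorem \ref{null}}\label{nullsec}
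Decompose $U$ and $V$ as in \eqref{modes}, and fix their signs
$\sigma_1,\sigma_2\in\{\pm1\}$. Let $(\tau_1,\xi)$ and $(\tau_2,\eta)$ be their
frequencies, and let $(\tau,\zeta)$ be the sum. Put
\begin{gather*}
\Omega=\Big|\sigma_1\frac{\xi}{|\xi|}-\sigma_2\frac{\eta}{|\eta|}\Big|,\qquad
\lambda=\sigma_1|\xi|+\sigma_2|\eta|,\qquad h=\big||\lambda|-|\zeta|\big|,\\
L_0=\la|\tau|-|\zeta|\ra,\qquad L_1=\la\tau_1-\sigma_1|\xi|\ra,\qquad
L_2=\la\tau_2-\sigma_2|\eta|\ra .
\end{gather*}
Since $Q(e,e)=0$ for $e\in\R^3$, the symbol of $Q$ obeys
\[
|Q(e_{\sigma_1}(\xi),e_{\sigma_2}(\eta))|
\lesssim|e_{\sigma_1}(\xi)-e_{\sigma_2}(\eta)|=\Omega.
\]
By symmetry we may restrict to $|\xi|\le|\eta|$. By the Cauchy--Schwarz
inequality in $(\tau_1,\xi)$, it then suffices to show that
\begin{equation}\label{CS}
\sup_{\tau,\ \zeta\ne0}\ \iint_{|\xi|\le|\eta|}M^2\,d\tau_1\,d\xi<\infty,\qquad
M=\frac{\big(\la\zeta\ra^sL_0^{-\gamma}+\la\zeta\ra^\delta\big)\,\Omega}
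{\la\xi\ra^s\la\eta\ra^s(L_1L_2)^\theta}.
\end{equation}

Both $|\lambda|$ and $|\zeta|$ lie between $|\eta|-|\xi|$ and $|\eta|+|\xi|$.
Expanding the squares gives
$\big|\lambda^2-|\zeta|^2\big|=|\xi||\eta|\Omega^2$. Also
$h\le\big||\tau|-|\zeta|\big|+|\tau-\lambda|$. Therefore
\begin{equation}\label{geom}
h\le2|\xi|,\qquad \Omega^2\le\frac{4h}{|\xi|},\qquad h\le L_0L_1L_2 .
\end{equation}
In the first term of $M$ we use $\la\zeta\ra\le2\la\eta\ra$ and
\[
\Omega=\Omega^{2s}\Omega^{2\gamma}\lesssim\Omega^{2s}(L_0L_1L_2/|\xi|)^\gamma .
\]
In the second we use $\Omega\lesssim\Omega^{2s}$ and
$\la\zeta\ra^\delta\la\eta\ra^{-s}\lesssim\la\xi\ra^{-1/4}$. The result is
\[
M\lesssim\frac{\Omega^{2s}}{|\xi|^{1/2}(L_1L_2)^b},\qquad
b=\theta-\gamma>\tfrac12 .
\]

Since $2b>1$, we have
$\int(L_1L_2)^{-2b}d\tau_1\lesssim\la\tau-\lambda\ra^{-2b}$. Fix $\zeta$ and
regard $\lambda$ as a function of $\xi$, with $\eta=\zeta-\xi$. Then
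$|\nabla_\xi\lambda|=\Omega$. As $4s-1=4\delta$, the coarea formula bounds the
integral in \eqref{CS} by a multiple of
\begin{equation}\label{coarea}
\int_\R\la\tau-\mu\ra^{-2b}
\Big(\int_{C_\mu}\frac{\Omega^{4\delta}}{|\xi|}\,d\ell\Big)d\mu,
\qquad C_\mu=\{\xi:\ \lambda=\mu,\ |\xi|\le|\eta|\},
\end{equation}
where $d\ell$ is arc length.

We may discard the values $\mu=\pm|\zeta|$. Then $h$ is a positive constant on
$C_\mu$, and $C_\mu$ is contained in an ellipse, a branch of a hyperbola, or a
line. Each of these bounds a convex set, so the part of $C_\mu$ in a disc of
radius $N$ has length at most $2\pi N$. By \eqref{geom}, the annuli
$2^{k-1}h\le|\xi|<2^kh$, $k\ge0$, cover $C_\mu$, and $\Omega^2\lesssim2^{-k}$ on
the $k$th one. Hence
\[
\int_{C_\mu}\frac{\Omega^{4\delta}}{|\xi|}\,d\ell
\lesssim\sum_{k\ge0}2^{-2\delta k}.
\]
The sum converges because $s>\frac14$. So \eqref{coarea} is bounded uniformly in
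$(\tau,\zeta)$. \qed

\subsection{Elliptic Piece: Proof of Lemma \ref{elliptic}}\label{ellsec}
Set $K_Uw=\cD[U,w]$, so that \eqref{ell} reads
\[
(I-K_U)A_0=\cD Q(U,U).
\]
The right side is in $\dot H^r$ by \eqref{prod}. For $w\in\dot H^r$ we claim that
\begin{equation}\label{K}
\|K_Uw\|_{\dot H^\rho}\le C\|U\|_{L^2}\|w\|_{\dot H^\rho},\qquad
\rho\in\{r,\tfrac12,1+\delta\}.
\end{equation}
For $\rho<1$ this is \eqref{prod} with $(\alpha,\beta)=(0,\rho)$. For
$\rho=1+\delta$, the Coulomb condition gives
$-\triangle K_Uw=[U^j,\partial_jw]$, and we use \eqref{prod} with
$(\alpha,\beta)=(0,\delta)$.

If $C\epsilon_0\le\frac12$, the Neumann series for $(I-K_U)^{-1}$ gives
existence, uniqueness and the first estimate. The second follows from
\[
(I-K_U)\big(A_0(U)-A_0(U')\big)=\cD\big(Q(U,U)-Q(U',U')\big)+K_{U-U'}A_0(U')
\]
and \eqref{K}. \qed

\section{Proof of the Main Theorem: Uniqueness}\label{unique}

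Two points remain. The class $H^{s,\theta}_T$ is larger than $X^{s,\theta}_T$,
and on a long interval a solution might leave the $L^2$ ball in which Lemma
\ref{elliptic} applies. The next two lemmas deal with these points. In both,
$(A_0,U)$ is a solution of (ME) in the Coulomb gauge such that, for some $T\le1$
and $\theta>1-s$,
\begin{equation}\label{class}
A_0\in C([0,T],\dot H^r),\qquad U\in (H^{s,\theta}_T)^3,\qquad
\|U\|_{L^\infty_tL^2}\le\epsilon_0 .
\end{equation}
In particular $A_0=A_0(U)$.

\begin{lem}\label{return}
If \eqref{class} holds, then $U\in X_T^{s,s+\frac12}$.
\end{lem}

\begin{lem}\label{energy}
If $\epsilon_0$ is small enough, there is a functional $E$ on the ball
$\|U\|_{L^2}\le\epsilon_0$ with
$\frac12\|U\|_{L^2}^2\le E(U)\le2\|U\|_{L^2}^2$, such that $E(U(t))$ is constant
whenever \eqref{class} holds.
\end{lem}

Assume these for the moment, and take $\epsilon\le\epsilon_0/2$. Let $U,U'$ be
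two solutions as in the Main Theorem, with the same data and with $T$ arbitrary.
Apply Lemma \ref{energy} on successive intervals of length at most $1$. It gives
$\|U(t)\|_{L^2}\le2\|U(0)\|_{L^2}<\epsilon_0$ up to and including the first time
at which $\|U(t)\|_{L^2}=\epsilon_0$. So there is no such time, and the same is
true of $U'$.

Suppose $U(t_0)=U'(t_0)$ with $t_0<T$, and translate $t_0$ to $0$. Note that
$1-s<\frac34<s+\frac12$. By Lemma \ref{return} there is $R$ such that both
solutions have norm at most $R$ in $X^{s,3/4}_{T'}$ for all small $T'$. By
\eqref{lin} and \eqref{lip},
\[
\|U-U'\|_{X_{T'}^{s,3/4}}\lesssim(T')^\delta(R+R^3)\|U-U'\|_{X_{T'}^{s,3/4}} .
\]
Thus $U=U'$ for a short time after $t_0$. By continuity $U=U'$ on all of
$[0,T]$, and Lemma \ref{elliptic} gives $A_0=A_0'$. It remains to prove the two
lemmas.

\subsection{Return to the Iteration Space: Proof of Lemma \ref{return}}
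We may assume $\theta<1$. Extend $U$ to $U=PU\in(H^{s,\theta})^3$. Write $U=V+W$,
where $V$ consists of the part of $\tilde u_+$ in $\tau>0$ and the part of
$\tilde u_-$ in $\tau<0$. Then $V\in X^{s,\theta}$, and both $p=e^{-t\cL}V$ and
$q=e^{t\cL}W$ belong to $H^\theta(\R,H^s)$.

The part $W$ oscillates in time with the wrong sign, so the equation forces it to
be smoother. Precisely, we claim that on $[0,T]$
\begin{equation}\label{gain}
G\in L^2_tH^{\alpha-1}\quad\Longrightarrow\quad W\in L^2_tH^\alpha,
\qquad 0\le\alpha\le s+\theta .
\end{equation}
Only the frequencies $|\xi|\ge\pi/T$ matter. Let
$y=e^{-t\cL}U=p+e^{-2t\cL}q$, so that $\partial_ty=e^{-t\cL}PG$ on $(0,T)$. Fix
$\xi$, let $\kappa=\pm\pi/(2|\xi|)$, and write
$d_\kappa f(t)=f(t+\kappa)-f(t)$. The symbol of $e^{-2\kappa\cL}$ equals $-1$ on
both $e_+(\xi)$ and $e_-(\xi)$. Therefore
\[
2|\hat W|=2|\hat q|\le|d_\kappa\hat y|+|d_\kappa\hat p|+|d_\kappa\hat q| .
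\]
Take $\kappa>0$ for $t<T/2$ and $\kappa<0$ for $t>T/2$, so that
$t+\kappa\in[0,T]$. For almost every such $\xi$ we obtain
\[
\|\hat W\|_{L^2(0,T)}\lesssim|\xi|^{-1}\|\hat G\|_{L^2(0,T)}
+|\xi|^{-\theta}\big(\|\hat p\|_{H^\theta(\R)}+\|\hat q\|_{H^\theta(\R)}\big).
\]
Multiplying by $|\xi|^\alpha$ and taking the $L^2_\xi$ norm proves \eqref{gain}.

Now write
\[
G=Q(V,V)+Z+[U,A_0],\qquad Z=Q(V,W)+Q(W,U).
\]
Theorem \ref{null} gives $Q(V,V)\in H^{s,-\gamma}\cap L^2_tH^\delta$. Lemma
\ref{elliptic} and \eqref{prod} give $A_0\in L^\infty_t\dot H^{1/2}$, and hence
$[U,A_0]\in L^\infty_tH^{-1/4}$. Since $U,V,W\in L^\infty_tH^s$, we can apply
\eqref{prod} and \eqref{gain} in turn:
\begin{align*}
W\in L^2_tH^{1/4}&\ \Rightarrow\ G\in L^2_tH^{-1/2}
\ \Rightarrow\ W\in L^2_tH^{1/2}\ \Rightarrow\ G\in L^2_tH^{-1/4}\\
&\ \Rightarrow\ W\in L^2_tH^{3/4}\ \Rightarrow\ Z\in L^2_tH^\delta .
\end{align*}
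Thus $Q(U,U)\in L^2_tH^\delta$. By Lemma \ref{elliptic} and \eqref{mult},
$[U,A_0]\in L^2_tH^s$, and so $G\in L^2_tH^\delta$. A last use of \eqref{gain}
gives $W\in L^2_tH^\alpha$ with $\alpha=\min(1+\delta,s+\theta)>1$. Then
$Z\in L^2_tH^s$ by \eqref{mult}. Hence $G\in H_T^{s,-\gamma}$, and \eqref{lin}
completes the proof. \qed

\subsection{A Conservation Law: Proof of Lemma \ref{energy}}\label{cons}
By Lemma \ref{return}, \eqref{A0} and Theorem \ref{null}, we have $A_0\in Y_T$
and $G\in L^2_{t,x}$. Since $\cL$ is skew-adjoint and $\tr(X[Y,Z])$ is totally
antisymmetric, \eqref{hyp} gives
\begin{equation}\label{dL2}
\frac{d}{dt}\|U\|_{L^2}^2=-2\sum_{k=1}^3\int\tr(U_kG_k)\,dx
=2\int\tr(\phi[A_1,A_2])\,dx .
\end{equation}

Identify $\R^2$ with $\mathbb C$ and put
\[
\bar\partial=\tfrac12(\partial_1+i\partial_2),\qquad
B=\tfrac12(A_1+iA_2),\qquad w=A_0+i\phi .
\]
The first two components of \eqref{me} say that
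\begin{equation}\label{dB}
\partial_tB=\bar\partial w+[B,w],\qquad\text{with}\quad
[B,w]=\tfrac12(G_1+iG_2).
\end{equation}
We cancel the right side of \eqref{dL2} with the terms of degree at least three
in the formal series for $\log\det(\bar\partial+B)$. This series and its
variation are due to Polyakov and Wiegmann \cite{PW}; it is a relative of
Donaldson's functional \cite{Don}. For determinants as a source of low regularity
bounds see \cite{KVZ}, and for estimates similar to \eqref{multi} see
\cite{Brown}. We prove what we need directly.

Let $k(z)=1/(\pi z)$ be the fundamental solution of $\bar\partial$. For $m\ge3$
define the cyclically symmetric forms
\[
\Gamma_m(B_1,\dots,B_m)=\int_{\mathbb C^m}\tr\big(B_1(z_1)\cdots B_m(z_m)\big)\,
k(z_1-z_2)\cdots k(z_m-z_1).
\]
They converge absolutely, with
\begin{equation}\label{multi}
|\Gamma_m(B_1,\dots,B_m)|\le C^m\|B_1\|_{L^2}\cdots\|B_m\|_{L^2}.
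\end{equation}
Indeed, at the cost of a factor $m$ we may assume that $|z_m-z_1|$ is the largest
of the $m$ distances in the kernel. Then
$|z_m-z_1|^{-1}\le|z_1-z_2|^{-1/2}|z_{m-1}-z_m|^{-1/2}$. By the
Hardy--Littlewood--Sobolev inequality, convolution with $|z|^{-3/2}$ maps $L^2$
to $L^4$, and convolution with $|z|^{-1}$ maps $L^{4/3}$ to $L^4$. Use the first
fact to integrate in $z_1$ and $z_m$. Use the second, with
$L^2\cdot L^4\subset L^{4/3}$, to integrate in $z_2,\dots,z_{m-2}$ in turn.
H\"older's inequality in $z_{m-1}$ then gives \eqref{multi}.

It follows that
\[
\Gamma(B)=\sum_{m\ge3}\frac{(-1)^m}{m}\,\Gamma_m(B,\dots,B)
\]
is a $C^1$ function with bounded derivative on a small ball in $L^2$, and that
$|\Gamma(B)|\lesssim\|B\|_{L^2}^3$. So for small $\epsilon_0$ the functional
\[
E(U)=\|U\|_{L^2}^2+4\pi\re\Gamma(B)
\]
satisfies the stated bounds.

To differentiate $\Gamma$ along \eqref{dB}, first let $B$ and $w$ be arbitrary
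Schwartz functions. By partial fractions,
\[
\int k(z_m-z_1)k(z_1-z_2)\,\bar\partial w(z_1)\,dz_1
=k(z_m-z_2)\big(w(z_m)-w(z_2)\big),
\]
where $dz_1$ is area measure. Consequently
\begin{align*}
\Gamma_m(\bar\partial w,B,\dots,B)&=\Gamma_{m-1}([B,w],B,\dots,B),\qquad m\ge4,\\
\Gamma_3(\bar\partial w,B,B)&=-\frac1\pi\int\tr(w[B,SB])\,dx .
\end{align*}
Here $S$ is the Beurling transform, with kernel $-\mathrm{p.v.}\,1/(\pi z^2)$ and
symbol $(\xi_1-i\xi_2)/(\xi_1+i\xi_2)$. By \eqref{multi} and density, these
identities hold for $B\in L^2$ and
$w\in\dot H^r\cap\dot H^2\subset L^\infty\cap\dot H^1$. For such $w$ and small
$B$, the series for the derivative of $\Gamma$ telescopes:
\begin{equation}\label{var}
\Gamma'(B)\big(\bar\partial w+[B,w]\big)=\frac1\pi\int\tr(w[B,SB])\,dx .
\end{equation}
In the Coulomb gauge $SB=-\frac12(A_1-iA_2)$, so $[B,SB]=\frac i2[A_1,A_2]$.
Since $\tr(XY)$ is real on $\g$, \eqref{dB} and \eqref{var} lead to
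\begin{equation}\label{dGamma}
\frac d{dt}\re\Gamma(B)=-\frac1{2\pi}\int\tr(\phi[A_1,A_2])\,dx .
\end{equation}

To justify \eqref{dGamma} at our regularity, let a superscript $\nu$ denote
mollification in $x$ at scale $\nu$. This preserves the Coulomb condition, and
$w^\nu(t)\in\dot H^r\cap\dot H^2$. The pair $(B^\nu,w^\nu)$ satisfies the
evolution equation in \eqref{dB} up to the error $[B,w]^\nu-[B^\nu,w^\nu]$. As
$\nu\to0$, we have $U^\nu\to U$ in $X_T^{s,s+1/2}$ and $A_0^\nu\to A_0$ in $Y_T$.
By Theorem \ref{null} and \eqref{mult}, the error tends to $0$ and
$[A_1^\nu,A_2^\nu]$ tends to $[A_1,A_2]$, both in $L^2_{t,x}$. Apply \eqref{var}
to $(B^\nu,w^\nu)$, take real parts and integrate in time. Since $\Gamma'$ is
bounded, we obtain the integrated form of \eqref{dGamma} in the limit.

By \eqref{dL2} and \eqref{dGamma}, $E(U(t))$ is constant. This proves Lemma
\ref{energy} and completes the proof of the Main Theorem. \qed

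\end{document}
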